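\documentclass{article}
\usepackage[a4paper,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Trace}{Trace}
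\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Selfdual skew codes and explicit Ramanujan complexes of type $\widetilde C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime power $q$ and every $r\geq 2$, we construct a group acting simply transitively on the hyperspecial vertices of the building of the unramified unitary group in $r$ variables over $\mathbb F_q((t))$.
This is an analogue of the Cartwright--Steger lattices in type $\widetilde C_s$, for every $s$.
Its generators are normalized generator polynomials of selfdual skew codes.
We prove that its congruence quotients satisfy the Ramanujan bound for all Hecke operators on hyperspecial vertices.
For $r=3$, we obtain explicit Ramanujan bigraphs of bidegree $(q^3+1,q+1)$ for all prime powers $q$.
\end{abstract}

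\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The classical Ramanujan graphs \cite{LPS,Mar,Mor} are Cayley graphs whose generators are given by formulas. They owe this feature to arithmetic groups acting simply transitively on the vertices of a tree.
In higher dimension, the tree is replaced by an affine building. Cartwright and Steger \cite{CS} found a simply transitive group for the building of type $\widetilde A_n$ over $\mathbb F_q((t))$, for all $n$ and $q$. Their group made the Ramanujan complexes of \cite{Li,LSV1} explicit \cite{LSV2,Sar}.
In the present article, we address the problem of doing the same, in every dimension, for buildings of another type.

In characteristic zero, discrete groups that are transitive on the vertices of one type exist only in bounded rank, by the finiteness theorem of Borel and Prasad \cite{BP} (see also \cite{MSG}).
Ramanujan quotients of the tree of $\mathrm U_3(\mathbb Q_p)$ were constructed in \cite{BFG}, and Evra, Feigon, Maurischat and Parzanchevski \cite{EFMP} obtained explicit ones, of bidegree $(p^3+1,p+1)$ with $p$ prime, from simply transitive lattices.
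Dalal, M\'inguez and Zou \cite{DMZ} use division algebras over number fields to build Ramanujan complexes of unitary types in every rank, and make their construction fully explicit for a group in five variables.
To our knowledge, outside type $\widetilde A$, neither simply transitive lattices nor Ramanujan complexes with a Cayley description were known in unbounded rank. We construct both.

Let $\K/\F$ be an extension of finite fields of degree $r\geq2$, let $q$ be the cardinality of $\F$, and let $\theta:x\mapsto x^q$. We make no assumption on the characteristic $p$.
The Ore ring $R:=\K[X^{\pm1};\theta]$, in which $Xa=\theta(a)X$, carries the adjunction $(\sum a_iX^i)^*=\sum X^{-i}a_i$.
We fix $\tau\in\F$ such that $P(Y):=Y^2-\tau Y+1$ is irreducible; the trace of an element of order $q+1$ of $\mathbb F_{q^2}^\times$ is suitable. The element
$$\varpi:=X^r-\tau+X^{-r}$$
is central and selfadjoint. For $m\geq0$, we set
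$$\Sigma_m:=\Big\{\,f=\sum_{|i|\leq mr/2}f_iX^i\in R\ :\ f^*f=\varpi^m\,\Big\}\Big/\{\pm1\}.$$
Let $\Gamma$ be the union of the $\Sigma_m$, in which $f$ is identified with $\varpi f$. It is a group under multiplication, the inverse of $f$ being $f^*$.

Let $\cB$ be the building of the unramified unitary group in $r$ variables over $\F((\varpi))$. It has dimension $s:=\lfloor r/2\rfloor$ and type $\widetilde C_s$; for $s=1$, it is a tree. We denote by $\cV$ its set of hyperspecial vertices. When $r$ is even, these are all the special vertices.

\begin{theorem}\label{thm:lattice}
The group $\Gamma$ acts on $\cB$ by unitary similitudes, and it acts simply transitively on $\cV$.
For $m\geq1$, the set $\Sigma_m$ is in explicit bijection with the set of selfdual skew codes in $\K[X;\theta]/(P(X^r)^m)$.
The group $\Gamma$ is generated by $\Sigma_1$ if $r$ is even, and by $\Sigma_2$ if $r$ is odd.
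\end{theorem}

Each polynomial $Q\in\F[T]$ with $Q(\tau)\neq0$ defines a normal subgroup $\Gamma(Q)$ of finite index. It consists of the elements that are scalar modulo $Q(X^r+X^{-r})$.

\begin{theorem}\label{thm:ramanujan}
For every such $Q$, the quotient $\Gamma(Q)\backslash\cB$ is Ramanujan, in the following sense: the norm of any Hecke operator on the nontrivial part of $\ell^2(\Gamma(Q)\backslash\cV)$ is at most its norm on $\ell^2(\cV)$.
If $\deg Q\geq3$, this quotient is a finite simplicial complex with universal cover $\cB$.
\end{theorem}

Two special cases can be stated in terms of graphs only.

\begin{corollary}\label{cor:graphs}
Let $q$ be a prime power.
\begin{enumerate}
\item Let $r=2s$ and $e\geq3$. Then $\Sigma_1$ reduces to a symmetric generating set, of cardinality $d=\prod_{i=1}^s(q^{2i-1}+1)$, of a group lying between $\mathrm{PSL}_r(\mathbb F_{q^e})$ and $\mathrm{PGL}_r(\mathbb F_{q^e})$. Every eigenvalue $\lambda\neq\pm d$ of its Cayley graph satisfies $|\lambda|\leq2^sq^{s^2/2}$.
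\item Let $r=3$ and $\deg Q\geq3$. Then $\Gamma(Q)\backslash\cB$ is a bipartite graph of bidegree $(q^3+1,q+1)$. Its biadjacency matrix has full rank, and all its singular values but the largest lie in $[\,q^{3/2}-q^{1/2},\,q^{3/2}+q^{1/2}\,]$.
\end{enumerate}
\end{corollary}

Our starting point is an idea of Caruso and Drain \cite{CD}. On a palindromic quotient of $R$, the map $f\mapsto f^*$ is the adjunction of a sesquilinear form, so that selfdual skew codes correspond to maximal isotropic subspaces. (The same involution has recently been applied to Hermitian rank-metric codes \cite{SZ}.)
We read these subspaces as the neighbours of a vertex of $\cB$.
It is observed in \cite[Section~4]{CD} that the product of the generator $h$ of a selfdual code with its adjoint involves the noncentral factor $h(0)$, which twists the form each time that codes are multiplied.
The new point is that, at a Hermitian place, $h(0)$ is always a square. The twist can thus be removed, and the codes generate a group.

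The proof of Theorem~\ref{thm:lattice} is elementary. That of Theorem~\ref{thm:ramanujan} relies on the Langlands parametrization over function fields.
It follows two known strategies: working with a unitary group that comes from a division algebra at some place \cite{Clo,BFG,DMZ}, and comparing Frobenius weights with the unitary dual \cite{CH}.

The Ramanujan property in Theorem~\ref{thm:ramanujan} is the analogue of the original definition of \cite{LSV1}, which concerns vertices. A stronger definition, used for instance in \cite{LLP}, involves operators on all the faces. We do not prove this stronger property when $r\geq4$ (see Remark~\ref{rem:iwahori}).

\paragraph{Organization of the paper.}
In Section~\ref{sec:building}, we relate the ideals of $R$ to the lattices of a Hermitian space and we prove that $\Gamma$ is simply transitive.
In Section~\ref{sec:gen}, we compute the generators of $\Gamma$ and describe its finite quotients.
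In Section~\ref{sec:ram}, we establish the spectral bounds.

\paragraph{Conventions and notations.}
\begin{itemize}
\item We set $Y:=X^r$ and $T:=Y+Y^{-1}$, so that $\varpi=T-\tau=Y^{-1}P(Y)$.
\item $Z:=\F[Y^{\pm1}]$ is the center of $R$. The element $\varpi$ is prime in $Z$.
\item We set $k:=\F(T)$ and $k':=\F(Y)$. The extension $k'/k$ is separable of degree $2$.
\item For $f\in R\setminus\{0\}$, $\val f$ and $\deg f$ are the smallest and the largest exponent of $X$ in $f$.
\end{itemize}

\section{From skew codes to buildings}\label{sec:building}

\subsection{The Ore algebra and its reduced norm}

The ring $R$ is a domain whose left and right ideals are principal. Its units are the monomials $aX^j$ with $a\in\K^\times$. It is free of rank $r^2$ over $Z$, and $D:=R\otimes_Zk'$ is a central division algebra of degree $r$ over $k'$.
The adjunction extends to an involutive anti-automorphism of $D$. The maps $\val$ and $\deg$ extend to homomorphisms $D^\times\to\mathbb Z$, and $\deg f^*=-\val f$.

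\begin{lemma}\label{lem:nrd}
The reduced norm maps $R$ to $Z$ and restricts to $\Norm_{\K/\F}$ on $\K$.
If $f$ is a unit of $R[1/\varpi]$, then $\Nrd f=c\,Y^i\varpi^e$ with $c\in\F^\times$ and $i,e\in\mathbb Z$, and $\Nrd(f^*f)=c^2\varpi^{2e}$.
If moreover $f^*f=1$, then $\Nrd f=\pm Y^{\val f}$.
\end{lemma}

\begin{proof}
For $f\in R$, the reduced norm is the determinant of the right multiplication by $f$ on the left $\K[Y^{\pm1}]$-module $R$, of basis $1,X,\ldots,X^{r-1}$. This gives the first sentence. The second one follows, since $\Nrd f$ is then a unit of $Z[1/\varpi]$ and $\Nrd(f^*)=(\Nrd f)^*$.

If $f\in R$ and $\val f=0$, the above matrix has entries in $\K[Y]$, and modulo $Y$ it is triangular and invertible. Besides, $\Nrd X=\pm Y$. Hence the order of $\Nrd f$ at $Y=0$ is $\val f$ for all $f\in D^\times$. When $f^*f=1$, we have $c=\pm1$ and $e=0$, and so $i=\val f$.
\end{proof}

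\begin{definition}
An element $f\in D^\times$ is \emph{balanced} if $\val f+\deg f=0$. We denote by $\Lambda$ the group of balanced elements $f\in R[1/\varpi]$ such that $f^*f\in\varpi^{\mathbb Z}$.
\end{definition}

The relation $f^*f=\varpi^m$ is equivalent to $ff^*=\varpi^m$, and it implies
\begin{equation}\label{eq:span}
\deg f-\val f=mr.
\end{equation}
A solution $f\in R$ is therefore balanced if and only if its exponents lie in $[-mr/2,mr/2]$. It follows that $\Gamma=\Lambda/\{\pm\varpi^{j}:j\in\mathbb Z\}$.

\subsection{The evaluation isomorphism}

We now lift the evaluation isomorphism and the twisted trace form of \cite[Section~2]{CD} to the $\varpi$-adic completion $\cO$ of $Z$.
The ring $\cO$ is the unramified quadratic extension of $\F[[\varpi]]$. Its conjugation $a\mapsto\bar a$ is induced by $Y\mapsto Y^{-1}$.
We set $L_0:=\K\otimes_\F\cO$. We let $\theta$ act on the first factor and the conjugation on the second one.

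The $\cO$-algebra $L_0$ is finite \'etale. Its norm is thus surjective on units, and we can choose $x\in L_0^\times$ of norm $Y$.
The element $x\bar x$ lies in $\K[[\varpi]]$ and has norm $1$. By Hilbert's Theorem~90, there exists $\zeta\in\K((\varpi))^\times$ with $\theta(\zeta)=x\bar x\,\zeta$. After multiplying it by a power of $\varpi$, we may assume that $\zeta$ is a unit. For $u,v\in L_0$, we define
$$\langle u,v\rangle:=\Trace_{L_0/\cO}(\zeta\,u\,\bar v).$$

\begin{proposition}\label{prop:eval}
The form $\langle-,-\rangle$ is Hermitian and perfect. The substitution $X\mapsto x\theta$ defines an isomorphism $R\otimes_Z\cO\simeq\End_\cO(L_0)$, under which $f^*$ is the adjoint of $f$.
\end{proposition}

\begin{proof}
The first assertion holds because $\zeta=\bar\zeta$ is a unit and $L_0$ is \'etale.
Since $(x\theta)^r=Y$, the substitution defines a morphism of $\cO$-algebras. By Artin's lemma, $1,\theta,\ldots,\theta^{r-1}$ is a basis of $\End_\F(\K)$ over $\K$, hence of $\End_\cO(L_0)$ over $L_0$. As $(x\theta)^i$ is a unit times $\theta^i$, the morphism is bijective.
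Finally, the elements of $\K$ are selfadjoint, and
$$\langle x\theta(u),x\theta(v)\rangle=\Trace_{L_0/\cO}\big(\theta(\zeta u\bar v)\big)=\langle u,v\rangle,$$
so that the adjoint of $X$ is $X^{-1}$.
\end{proof}

\subsection{The building}

Let $V:=L_0[1/\varpi]$. For an $\cO$-lattice $L\subset V$, we set $L^\#:=\{v\in V:\langle v,L\rangle\subset\cO\}$. Since $L_0^\#=L_0$, the unitary group of $V$ is unramified. We recall the standard model of its building (see for instance \cite{AN}).

The vertices of $\cB$ are the lattices $L$ with $\varpi L^\#\subset L\subset L^\#$, and the simplices are the chains of vertices.
The \emph{type} of $L$ is the dimension of $L^\#/L$ over $\mathbb F_{q^2}$. Each chamber has one vertex of each type $0,2,\ldots,2s$.
A vertex $L$ is determined by the set $\{\varpi^iL,\varpi^iL^\#:i\in\mathbb Z\}$, and the group $\mathrm{GU}(V)$ of similitudes acts on $\cB$ by permuting these sets.

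The hyperspecial vertices are those of type $0$ or $r$. Thus $\cV$ is the set of homothety classes $[L]$ of lattices satisfying $L=\varpi^mL^\#$ for some $m$.
The class of $m$ modulo $2$ is the \emph{parity} of $[L]$. We denote by $\cV_0$ the set of even vertices, that is, of selfdual lattices. If $r$ is odd, then $\cV=\cV_0$.

\subsection{Ideals and lattices}

The next lemma does not involve the form. It is the mechanism behind the groups of \cite{CS}.

\begin{lemma}\label{lem:lattices}
The map $f\mapsto fL_0$ is a bijection from $R[1/\varpi]^\times/R^\times$ to the set of lattices of $V$. For $f\in R[1/\varpi]$, we have $fL_0\subset L_0$ if and only if $f\in R$.
\end{lemma}

\begin{proof}
The second assertion follows from Proposition~\ref{prop:eval}, and it implies injectivity.
For surjectivity, we may assume that $\varpi^mL_0\subset L\subset L_0$. The set $I:=\{g\in R:gL_0\subset L\}$ is a right ideal containing $\varpi^m$. Hence $I=fR$, where $f$ is invertible in $R[1/\varpi]$.
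The module $L_0/\varpi^mL_0$ is free over $\cO/\varpi^m\cO$, and its endomorphism ring is $R/\varpi^mR$. So every element of $L/\varpi^mL_0$ is in the image of some element of $I$. Therefore $L=IL_0=fL_0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $L$ be a lattice such that $L=\varpi^mL^\#$. There exists $f\in\Lambda$, unique up to sign, such that $L=fL_0$. It satisfies $f^*f=\varpi^m$.
\end{proposition}

\begin{proof}
We write $L=fL_0$ with $f\in R[1/\varpi]^\times$. Then $L^\#=(f^*)^{-1}L_0$, so the hypothesis means that $\varpi^{-m}f^*f$ is a unit of $R$. This unit is selfadjoint, hence a constant $\kappa\in\K^\times$.
Lemma~\ref{lem:nrd} gives
$$c^2\varpi^{2e}=\Norm_{\K/\F}(\kappa)\cdot\varpi^{mr}.$$
Thus $mr$ is even and $\Norm_{\K/\F}(\kappa)=c^2$.
If $q$ is odd, we obtain $\kappa^{(q^r-1)/2}=c^{q-1}=1$, so that $\kappa$ is a square in $\K$. If $q$ is even, every element of $\K$ is a square.

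We write $\kappa=b^2$ and replace $f$ by $fb^{-1}$, so that $f^*f=\varpi^m$.
By~\eqref{eq:span}, the integer $\val f+\deg f$ is even. Replacing $f$ by $fX^j$ adds $2j$ to it, and changes neither $fL_0$ nor $f^*f$. We can thus make $f$ balanced.

Two solutions differ by a unit $aX^j$ of $R$ lying in $\Lambda$. This forces $j=0$ and $a^2=1$.
\end{proof}

\begin{corollary}\label{cor:simply}
The group $\Gamma$ acts on $\cB$ by similitudes, and simply transitively on $\cV$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:eval}, we have $\Lambda\subset\mathrm{GU}(V)$, and the scalars $\pm\varpi^j$ act trivially on $\cB$. Transitivity is the existence part of Proposition~\ref{prop:key}. If $f\in\Lambda$ fixes $[L_0]$, then $\varpi^jfL_0=L_0$ for some $j$, and uniqueness gives $\varpi^jf=\pm1$.
\end{proof}

\section{Generating the group and its finite quotients}\label{sec:gen}

\subsection{Selfdual skew codes as generators}

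For $m\geq1$, we set $\E_m:=R/\varpi^mR=\K[X;\theta]/(P(X^r)^m)$. A \emph{skew code} is a left ideal $C$ of $\E_m$. In accordance with the orthogonality criterion of \cite{CD}, its dual is $C^\perp:=\{g\in\E_m:gc^*=0\text{ for all }c\in C\}$.
The \emph{normalized generator} of $C$ is the monic polynomial of $\K[X;\theta]$ of least degree whose class lies in $C$.

\begin{proposition}\label{prop:codes}
The maps $f\mapsto L=f^*L_0$ and $f\mapsto C=\E_mf$ are bijections from $\Sigma_m$ to the set of lattices $L\subset L_0$ with $L=\varpi^mL^\#$, and to the set of selfdual codes of $\E_m$, respectively.
The code $C$ consists of the elements vanishing on $L/\varpi^mL_0$. Its normalized generator $h$ has degree $mr$, the constant term $h(0)$ is a square, and
$$f=\pm X^{-mr/2}\cdot h(0)^{-1/2}\cdot h.$$
\end{proposition}

\begin{proof}
The set $\Sigma_m$ is stable under adjunction. The first bijection then follows from Lemma~\ref{lem:lattices} and Proposition~\ref{prop:key}. We note that the lattices in question contain $\varpi^mL_0$.

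By Lemma~\ref{lem:lattices}, the map $Rg\mapsto g^*L_0$ is a bijection from the left ideals containing $\varpi^m$ to the lattices between $\varpi^mL_0$ and $L_0$. The dual of the code generated by such a $g$ is generated by $\varpi^m(g^*)^{-1}$. So this code is selfdual if and only if $gg^*\in\varpi^mR^\times$, that is, if and only if $L=g^*L_0$ satisfies $L=\varpi^mL^\#$. This gives the second bijection.

For $g\in R$, the inclusion $gf^*L_0\subset\varpi^mL_0$ is equivalent to $gf^*\in\varpi^mR=Rff^*$, hence to $g\in Rf$.
Finally, we have $h=bX^{mr/2}f$ for some $b\in\K^\times$. Therefore $hh^*=b^2\varpi^m$, and the coefficients of $X^{mr}$ give $h(0)=b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Only the assertion on generators remains to be proved. We use that any two chambers of $\cB$ are joined by a gallery.

Let $r$ be even. By Proposition~\ref{prop:codes}, the set $\Sigma_1\cdot[L_0]$ consists of the neighbours of $L_0$ of type $r$. The Cayley graph of $(\Gamma,\Sigma_1)$ is thus the graph induced by $\cB$ on $\cV$. It is connected, because two adjacent chambers share at least one of their two hyperspecial vertices.

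Let $r$ be odd. The set $\Sigma_2\cdot[L_0]$ consists of the selfdual lattices $L$ with $\varpi L\subset L_0$. If $L$ and $L_0$ lie in chambers sharing a vertex $M$, then $\varpi L\subset\varpi M^\#\subset M\subset L_0$. Hence the Cayley graph of $(\Gamma,\Sigma_2)$ is connected.
\end{proof}

When $r=2s$ and $m=1$, the quotients $L/\varpi L_0$ are the maximal isotropic subspaces of the Hermitian space $L_0/\varpi L_0$. Segre's formula, which is valid in all characteristics \cite[\S9.4]{BCN}, yields
\begin{equation}\label{eq:segre}
\operatorname{Card}\Sigma_1=\prod_{i=1}^s\big(q^{2i-1}+1\big).
\end{equation}
Each generator is obtained by solving one linear system and extracting one square root.

\begin{algorithm}[Generators of $\Gamma$ for $r=2s$]
For each maximal isotropic subspace $W$ of $L_0/\varpi L_0=\K\otimes_\F\mathbb F_{q^2}$:
\begin{enumerate}
\item find the monic $h\in\K[X;\theta]$ of degree $r$ such that $h(x\theta)$ vanishes on $W$;
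\item compute $b\in\K$ with $b^2=h(0)$;
\item output $X^{-s}b^{-1}h$.
\end{enumerate}
\end{algorithm}

For odd $r$, Proposition~\ref{prop:codes} gives the same procedure modulo $\varpi^2$.

\begin{example}
Let $r=2$. The polynomial $aX^{-1}+b+cX$ lies in $\Sigma_1$ if and only if $ac=1$, $a^qb+b^qc=0$ and $a^2+b^2+c^2=-\tau$.
For $q=3$ and $\tau=0$, the solutions are given by $a^4=-1$, $b=0$, and by $a^2=b^2=-1$. Up to sign, there are $4=q+1$ of them, as predicted by~\eqref{eq:segre}.
\end{example}

\subsection{Congruence quotients}

Let $Q\in\F[T]$ with $Q(\tau)\neq0$. Then $\varpi$ is invertible modulo $Q$, and $\Gamma(Q)$ is by definition the kernel of
$$\Gamma\longrightarrow(R/QR)^\times/(Z/QZ)^\times.$$
Given two homothety classes of lattices, let $\delta([L],[L'])$ be the least $m\geq0$ such that $\varpi^mL\subset L'\subset L$ for suitable representatives. This is a $\GL(V)$-invariant distance.

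\begin{proposition}\label{prop:cover}
If $\gamma\in\Gamma(Q)$ and $\gamma\neq1$, then $\delta(v,\gamma v)\geq2\deg Q$ for all $v\in\cV$.
If $\deg Q\geq3$, then $\Gamma(Q)\backslash\cB$ is a finite simplicial complex with universal cover $\cB$.
\end{proposition}

\begin{proof}
Since $\Gamma(Q)$ is normal in $\Gamma$, we may assume that $v=[L_0]$. We represent $\gamma$ by $f\in R\setminus\varpi R$, with $f^*f=\varpi^m$. We have $\varpi^jL_0\subset fL_0$ if and only if $\varpi^{j-m}f^*\in R$, so that $\delta(v,\gamma v)=m$.

Let $a_1=1,a_2,\ldots,a_r$ be a basis of $\K$ over $\F$. We expand $f$ on the $Z$-basis $(a_jX^i)_{0\leq i<r,\,1\leq j\leq r}$ of $R$. All the coordinates, except possibly the one on $1$, are multiples of $Q(Y+Y^{-1})$. One of them is nonzero, for otherwise $f$ would be a scalar and would fix $v$. This coordinate involves two powers of $Y$ whose exponents differ by at least $2\deg Q$. By~\eqref{eq:span}, we get $m\geq2\deg Q$.

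Now assume that $\gamma$ moves a vertex of $\cB$ by at most two edges. There are then chambers $c$ and $c'$ such that $c'$ shares a vertex with $c$ and a vertex with $\gamma c$. Every hyperspecial vertex of a chamber containing a vertex $M$ is at $\delta$-distance at most $1$ from $[M]$. So $\delta(v,\gamma v)\leq4$ for a hyperspecial vertex $v$ of $c$, which is impossible when $\deg Q\geq3$.
In that case, the quotient is therefore simplicial and is covered by the contractible complex $\cB$. It is finite because $\Gamma(Q)\backslash\cV$ is finite.
\end{proof}

We introduce the algebraic groups over $k$
$$G:=\{g\in D:g^*g=1\},\qquad G_1:=\{g\in G:\Nrd g=1\}.$$
They are outer forms of $\GL_r$ and $\mathrm{SL}_r$. By Proposition~\ref{prop:eval}, $G(k_\varpi)$ is the unitary group of $V$.
Let $\Ad$ be the ring of ad\`eles of $k$. The strong approximation theorem \cite{Pra} states that $G_1(k)G_1(k_v)$ is dense in $G_1(\Ad)$ whenever $G_1(k_v)$ is not compact.
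For a place $v\neq\infty$ of $k$, we let $R_v$ denote the $v$-adic completion of the $\F[T]$-algebra $R$.

\begin{proposition}\label{prop:pgl}
Let $e\geq3$, let $\eta$ be a generator of $\mathbb F_{q^e}^\times$, and let $Q$ be the minimal polynomial of $\eta+\eta^{-1}$ over $\F$. Then $\deg Q=e$, and the specialization $Y\mapsto\eta$ identifies $\Gamma/\Gamma(Q)$ with a subgroup of $\mathrm{PGL}_r(\mathbb F_{q^e})$ containing $\mathrm{PSL}_r(\mathbb F_{q^e})$.
\end{proposition}

\begin{proof}
Since $q^e-1>q^{e-1}+1$, the element $\eta^{-1}$ is not a conjugate of $\eta$. Hence $\deg Q=e$, and $Z/QZ$ is a product of two copies of $\mathbb F_{q^e}$, exchanged by the adjunction.
As in Proposition~\ref{prop:eval}, each of the two corresponding factors of $R/QR$ is an algebra of $r\times r$ matrices over $\mathbb F_{q^e}$. In the first one, $X$ acts on $\K\otimes_\F\mathbb F_{q^e}$ by $x_\eta\theta$, where $x_\eta$ has norm $\eta$.
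For $f\in\Lambda$, the product $f^*f$ is central, so the second component of $f$ is scalar as soon as the first one is. This gives the embedding.

The first projection identifies $G_1(k_Q)\cap R_Q$ with $\mathrm{SL}_r$ of the ring of integers of $k_Q$. By strong approximation with respect to the place $\varpi$, every element of $\mathrm{SL}_r(\mathbb F_{q^e})$ is the reduction of some $g\in G_1(k)\cap R[1/\varpi]$. Lemma~\ref{lem:nrd} and~\eqref{eq:span} give $\val g=\deg g=0$, and so $g\in\Lambda$.
\end{proof}

\section{The Ramanujan property}\label{sec:ram}

\subsection{Hecke operators}

A \emph{Hecke operator} is an operator $(A\varphi)(v)=\sum_{w\in\cV}a(v,w)\varphi(w)$ whose kernel $a$ is invariant under $\mathrm{GU}(V)$ and vanishes when $\delta(v,w)$ is large. Hecke operators form an algebra, stable under the Hilbert adjoint $A\mapsto A^\dagger$. We write $\|A\|$ for the norm of $A$ on $\ell^2(\cV)$.

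Let $N$ be a subgroup of $\Gamma$ of finite index. A function on $N\backslash\cV$ is \emph{trivial} if its lift to $\cV$ depends only on the parity. We denote by $\ell^2_0(N\backslash\cV)$ the orthogonal of the trivial functions, and by $\|A\|_N$ the norm of $A$ on this space.

\begin{definition}
The quotient $N\backslash\cB$ is \emph{Ramanujan} if $\|A\|_N\leq\|A\|$ for all Hecke operators $A$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $N'\subset N$ be a normal subgroup of $\Gamma$ of finite index that preserves parity.
Assume that, for every Hecke operator $A$ preserving parity, the eigenvalue $\lambda$ of any nonconstant eigenfunction of $A$ on $N'\backslash\cV_0$ satisfies $|\lambda|\leq\|A\|$. Then $N\backslash\cB$ is Ramanujan.
\end{lemma}

\begin{proof}
Pullback embeds $\ell^2_0(N\backslash\cV)$ in $\ell^2_0(N'\backslash\cV)$, so we may assume that $N=N'$.
When $r$ is even, any element of $\Sigma_1$ exchanges the even and odd halves of $N\backslash\cV$ and commutes with Hecke operators. Applying the hypothesis to $A^\dagger A$, we thus obtain $\|A\|_N\leq\|A\|$ whenever $A$ preserves parity.

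An arbitrary Hecke operator decomposes as $B=B_0+B_1$, where $B_0$ preserves parity and $B_1$ reverses it. We have $B_i=\frac12(B\pm\varepsilon B\varepsilon)$, where $\varepsilon$ is the multiplication by the sign of the parity. Hence $\|B_i\|\leq\|B\|$ and
$$\|B\|_N\leq\|B_0\|_N+\|B_1^\dagger B_1\|_N^{1/2}\leq2\|B\|.$$
We conclude by taking $B=(A^\dagger A)^j$ and letting $j$ go to infinity.
\end{proof}

\subsection{Automorphic representations and weights}

The group $G$ is anisotropic over $k$. Indeed, the weight spaces of a cocharacter acting on $D$ by left multiplication are right ideals. The cocharacter is thus of the form $t\mapsto t^j$, and the relation $g^*g=1$ forces $j=0$.
Consequently $G(k)\backslash G(\Ad)$ is compact \cite{Har}. The space of locally constant functions on it is a direct sum of irreducible unitarizable representations $\pi=\bigotimes_v\pi_v$, that we call \emph{automorphic}. All of them, including the trivial one, are cuspidal, since $G$ has no proper parabolic $k$-subgroup. Their central characters have finite order.

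We fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\mathbb C$. At a place with residue field of cardinality $q_v$, the \emph{weight} of a number $\alpha\neq0$ is the real number $w$ such that $|\alpha|=q_v^{w/2}$. The weights of a Galois representation at this place are those of the eigenvalues of a lift of the geometric Frobenius. The \emph{string} of center $w$ and length $a$ is
$$\{w-a+1,\ w-a+3,\ \ldots,\ w+a-1\}.$$
The $L$-group of $G$ is ${}^LG=\GL_r\rtimes\Gal(k'/k)$. We shall use the three following results.

\begin{theorem}[V.~Lafforgue {\cite[\S12]{VLaf}}, Genestier--Lafforgue \cite{GL}; see also \cite{LH}]\label{thm:VL}
To every automorphic representation $\pi$ of $G$, one can attach a continuous semisimple parameter $\sigma:\Gal(k^{\mathrm{sep}}/k)\to{}^LG(\Ql)$ with the following properties.
\begin{enumerate}
\item[(a)] If $G$ is unramified at $v$ and $\pi_v$ has a nonzero vector fixed by a hyperspecial subgroup, then $\sigma$ is unramified at $v$, and the semisimple part of the image of Frobenius is the Satake parameter of $\pi_v$.
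\item[(b)] At every place $v$, the semisimplification of the restriction of $\sigma$ to the decomposition group depends only on $\pi_v$.
\end{enumerate}
\end{theorem}

\begin{theorem}[L.~Lafforgue {\cite[VII.6]{LLaf}}, Deligne {\cite[1.3.4, 1.8.4]{Del}}]\label{thm:purity}
Let $\rho$ be an irreducible continuous $\Ql$-representation of $\Gal(k^{\mathrm{sep}}/k')$, unramified almost everywhere. There exists $w\in\mathbb R$, called the weight of $\rho$, such that at every place the multiset of weights of $\rho$ is a union of strings of center $w$. At an unramified place, these strings have length $1$.
\end{theorem}

\begin{theorem}[Tadi\'c \cite{Tad}]\label{thm:tadic}
An irreducible unitary unramified representation of $\GL_r(k_v)$ is parabolically induced from unramified characters $\chi_i\circ\det$ of groups $\GL_{b_i}(k_v)$, where $|\chi_i|=|\cdot|^{\alpha_i}$ with $|\alpha_i|<\frac12$. In particular, the weights of its Satake parameter form a union of strings of lengths $b_i$, whose centers lie in the open interval $(-1,1)$.
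\end{theorem}

The place $\infty$ of $k$ splits in $k'$ into the places $Y=0$ and $Y=\infty$. The stabilizer $U_\varpi$ of $L_0$ is a hyperspecial subgroup of $G(k_\varpi)$.

\begin{proposition}\label{prop:tempered}
Let $\pi$ be an automorphic representation of $G$ such that $\pi_\infty$ is trivial and $\pi_\varpi$ has a nonzero $U_\varpi$-fixed vector. Then either $\pi_\varpi$ is tempered, or $G_1(\Ad)$ acts trivially on $\pi$.
\end{proposition}

\begin{proof}
Let $\rho:\Gal(k^{\mathrm{sep}}/k')\to\GL_r(\Ql)$ be the restriction of the parameter of $\pi$. We fix a place $v$ of $k$, split in $k'$, such that $G(k_v)\simeq\GL_r(k_v)$ and $\pi_v$ is unramified. Let $S$ be the string of center $0$ and length $r$.

We first compute the weights of $\rho$ at a place above $\infty$. By Theorem~\ref{thm:VL}(b), they are the same as for the trivial automorphic representation. For the latter, the weights at a place above $v$ are the elements of $S$, each with multiplicity one. By Theorem~\ref{thm:purity}, its irreducible constituents then have dimension $1$, and so they have the same weights at all places. Hence the weights of $\rho$ above $\infty$ are the elements of $S$, each with multiplicity one.

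Let $\rho_1,\ldots,\rho_n$ be the irreducible constituents of $\rho$, with dimensions $a_j$ and weights $w_j$. Two strings contained in $S$ and having the same center must meet. Each $\rho_j$ therefore contributes a single string above $\infty$, of center $w_j$ and length $a_j$, and these strings partition $S$. After reordering, we obtain
\begin{equation}\label{eq:gaps}
w_1=r-a_1,\qquad w_j-w_{j+1}=a_j+a_{j+1}\quad(1\leq j<n).
\end{equation}
In particular, the $w_j$ are integers.

Assume that $n\geq2$, so that $w_1\geq1$. The weights of the Satake parameter of $\pi_v$ are the $w_j$, with multiplicities $a_j$. As they are integers, the strings of Theorem~\ref{thm:tadic} all have center $0$. The string containing $w_1$ thus contains $w_1-2$, which must be one of the $w_j$. By~\eqref{eq:gaps}, this forces $a_1=a_2=1$. So $w_1=r-1$, this string has length $r$, and $\pi_v$ is a character.
For $\varphi\in\pi$ and $g\in G(\Ad)$, the continuous function $h\mapsto\varphi(hg)$ on $G_1(\Ad)$ is then constant on $G_1(k)G_1(k_v)$. By strong approximation, it is constant. Since $G_1(\Ad)$ is normal in $G(\Ad)$, it acts trivially on $\pi$.

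Assume now that $n=1$, so that $\rho$ has weight $0$. By Theorem~\ref{thm:VL}(a), $\rho$ is unramified at the unique place of $k'$ above $\varpi$, and its Frobenius eigenvalues there are the eigenvalues of the square of the Satake parameter of $\pi_\varpi$. They have modulus $1$ by Theorem~\ref{thm:purity}. The Satake parameter is thus bounded. This means that $\pi_\varpi$ is a constituent of a principal series induced from a unitary unramified character \cite[\S10]{Bor}, and so it is tempered.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ramanujan}}

The assertion on the universal cover is Proposition~\ref{prop:cover}. For the spectral bound, we need to realize functions on a quotient of $\cV_0$ in representations that are trivial at $\infty$. To this end, we first enlarge the level.

\begin{lemma}\label{lem:level}
There exists a multiple $Q'$ of $Q$, with $Q'(\tau)\neq0$, such that the group
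$$\Delta:=\{\,g\in R[1/\varpi]\ :\ g^*g=1,\ g\equiv1\ (\mathrm{mod}\ Q')\,\}$$
acts on $\cB$ through a subgroup $N'$ of $\Gamma(Q)$. Moreover, $N'$ is normal of finite index in $\Gamma$ and preserves parity.
\end{lemma}

\begin{proof}
We choose a multiple $p^aM$ of $2r$, with $M$ prime to $p$ and $M>q+1$. Let $\xi$ be a root of unity of order $M$, and let $Q_0$ be the minimal polynomial of $\xi+\xi^{-1}$ over $\F$. We have $Q_0(\tau)\neq0$, because the roots of $P$ have order dividing $q+1$. We set $Q':=Q\cdot Q_0^{p^a}$.

Let $g\in\Delta$. By Lemma~\ref{lem:nrd}, $Y^{2\val g}=(\Nrd g)^2\equiv1\pmod{Q'}$. So $\xi$ is a root of $Y^{2\val g}-1$ of multiplicity at least $p^a$. Hence $p^aM$ divides $2\val g$, and $r$ divides $\val g$.
The element $Y^{-(\val g)/r}g$ then lies in $\Lambda$, is scalar modulo $Q$, and acts on lattices as $g$ does. This defines $N'\subset\Gamma(Q)$.

The group $N'$ is normal because $\Lambda$ normalizes $\Delta$, and it preserves parity because $\Delta$ consists of isometries. Finally, $\Delta$ contains a subgroup of finite index of $\Lambda\cap G(k)$, and the image of $\Lambda\cap G(k)$ in $\Gamma$ has index at most $2$.
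\end{proof}

We define an open subgroup $U=\prod_vU_v$ of $G(\Ad)$ by $U_\infty:=G(k_\infty)$ and
$$U_v:=G(k_v)\cap(1+Q'R_v)\qquad(v\neq\infty).$$
For $v=\varpi$, this is the stabilizer of $L_0$, as before. We have $\Delta=G(k)\cap G(k_\varpi)U$. Besides, $G(k_\varpi)$ is transitive on $\cV_0$ by Proposition~\ref{prop:key}. We thus have an injection
$$N'\backslash\cV_0=\Delta\backslash G(k_\varpi)/U_\varpi\ \hookrightarrow\ G(k)\backslash G(\Ad)/U.$$
A Hecke operator $A$ preserving parity acts on functions on $\cV_0$ as a convolution by a compactly supported $U_\varpi$-biinvariant function on $G(k_\varpi)$. It acts in the same way on the right-hand side. Extension by zero commutes with $A$, since $G(k)G(k_\varpi)U$ is stable under right multiplication by $G(k_\varpi)$.

Let $\varphi$ be a nonconstant eigenfunction of $A$ on $N'\backslash\cV_0$, with eigenvalue $\lambda$. Its extension by zero has finitely many nonzero components in a decomposition into automorphic representations $\pi$. Each of them is fixed by $U$ and is an eigenvector of $A$ for $\lambda$. In particular, Proposition~\ref{prop:tempered} applies to these $\pi$.

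The determinant maps $U_\varpi$ onto the group of elements of norm $1$, because $L_0$ has an orthonormal basis. Hence $G_1(k_\varpi)$ is transitive on $\cV_0$. Since $\varphi$ is not constant, $G_1(k_\varpi)$ acts nontrivially on one of the above $\pi$. For this $\pi$, the representation $\pi_\varpi$ is tempered, \emph{i.e.} weakly contained in $L^2(G(k_\varpi))$. So $|\lambda|$ is at most the norm of $A$ on $L^2(G(k_\varpi))$, which is its norm on $\ell^2(\cV_0)$.
Therefore $|\lambda|\leq\|A\|$, and Lemma~\ref{lem:reduction} completes the proof.\qed

\begin{remark}\label{rem:iwahori}
The definition of \cite{LLP} would require Proposition~\ref{prop:tempered} for all $\pi_\varpi$ having a vector fixed by an Iwahori subgroup. In that situation, our argument still shows that $\rho$ is irreducible of weight $0$ unless $G_1(\Ad)$ acts trivially. However, $\rho$ may then be ramified above $\varpi$, and Theorem~\ref{thm:VL} does not compare its monodromy with $\pi_\varpi$. We leave this question open.
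\end{remark}

\subsection{Explicit bounds}

We finally prove Corollary~\ref{cor:graphs} by estimating the relevant norms on the building.

\subsubsection{The case $r=2s$}

We take $Q$ as in Proposition~\ref{prop:pgl}. By Proposition~\ref{prop:cover}, $\Sigma_1$ injects into $\Gamma/\Gamma(Q)$, and its cardinality is given by~\eqref{eq:segre}.
The adjacency operator $A$ of the Cayley graph is the Hecke operator that sums over hyperspecial neighbours. Its eigenvalues on trivial functions are among $\pm d$. By Theorem~\ref{thm:ramanujan}, it is enough to prove that $\|A\|\leq2^sq^{s^2/2}$.

Let $u_1,\ldots,u_s$ be a basis of a maximal isotropic subspace of $V$, and let $V_i$ be the span of $u_1,\ldots,u_i$. For a lattice $L$ with $L=\varpi^mL^\#$, let $\varpi^{n_i}\cO u_i$ be the image of $L\cap V_i$ in $V_i/V_{i-1}$. We set
$$c_i:=q^{2(s-i)+1},\qquad\psi([L]):=\prod_{i=1}^sc_i^{\,m/2-n_i}.$$
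This is a well-defined positive function on $\cV$.

The hyperspecial neighbours of $[L]$ are the preimages $L'\subset L$ of the maximal isotropic subspaces $W$ of $L/\varpi L$. Let $F_i$ be the image of $L\cap V_i$ in $L/\varpi L$, and let $J$ be the set of indices $i$ such that $W\cap F_i=W\cap F_{i-1}$. When passing from $L$ to $L'$, the integer $m$ and the $n_i$ with $i\in J$ increase by $1$, while the other $n_i$ are unchanged.

Exactly $\prod_{i\in J}c_i$ subspaces $W$ give rise to a prescribed set $J$. Indeed, by Witt's theorem and~\eqref{eq:segre}, each fiber of the map $W\mapsto((W\cap F_1^\perp)+F_1)/F_1$ consists of one subspace containing $F_1$ and of $c_1$ other ones. The claim follows by induction on $s$. We deduce that
$$\frac{A\psi}{\psi}=\sum_{J\subset\{1,\ldots,s\}}\ \prod_{i\in J}c_i\cdot c_i^{-1/2}\ \prod_{i\notin J}c_i^{1/2}=2^sq^{s^2/2}.$$
Since $A$ has a symmetric nonnegative kernel, Schur's test gives $\|A\|\leq2^sq^{s^2/2}$.\qed

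\subsubsection{The case $r=3$}

Here $\cB$ is a tree. The vertices of $\cV$ have $q^3+1$ neighbours and the other ones have $q+1$ neighbours. Let $B$ be the biadjacency operator, from functions on $\cV$ to functions on the other vertices.

We orient the tree towards an end. Then $B=B'+B''$, where $(B'\varphi)(w)$ is the value of $\varphi$ at the parent of $w$, and $(B''\varphi)(w)$ is the sum of its values at the $q$ children of $w$. For $\varphi\in\ell^2(\cV)$, we have $\|B'\varphi\|=q^{3/2}\|\varphi\|$ and $\|B''\varphi\|\leq q^{1/2}\|\varphi\|$.
The spectrum of $B^\dagger B$ on $\ell^2(\cV)$ is thus contained in the interval with endpoints $(q^{3/2}\pm q^{1/2})^2=q^3+q\pm2q^2$.

In other words, the Hecke operator $B^\dagger B-(q^3+q)$ has norm at most $2q^2$. By Theorem~\ref{thm:ramanujan}, the same bound holds on the functions on $\Gamma(Q)\backslash\cV$ that are orthogonal to the constants. This is the second part of Corollary~\ref{cor:graphs}.\qed

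\end{document}
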